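\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\ep}{\epsilon}
\newcommand{\wh}{\widehat}
\newcommand{\wt}{\widetilde}
\newcommand{\ol}{\overline}
\newcommand{\sF}{\mathsf F}
\newcommand{\cS}{\mathcal S}

\title[Optimal rates for the FK model]{Optimal rates of convergence for the critical Fortuin--Kasteleyn model on a random planar map: the walk and its cone times}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gwynne, Mao and Sun proved that Sheffield's inventory walk and its flexible order times converge jointly to a correlated Brownian motion and its $\pi/2$-cone times. We find the optimal rates in this theorem for every $q\in(0,4)$, that is, for every $\kappa\in(4,8)$. The best almost sure approximation of $n$ steps of the walk by Brownian motion has error $n^{4/\kappa-1/2+o(1)}$, and the best approximation in $L^k$ has error of exact order $n^{1-\kappa/8}$. In particular there is no coupling with polylogarithmic error, which answers a question of Gwynne, Holden and Sun for this model. Together with the optimal error for the walk, one can match the macroscopic flexible order times with the cone times to within one lattice step.
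\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}

A critical Fortuin--Kasteleyn (FK) planar map with parameter $q$ is a planar map with a distinguished set of edges, in which every loop separating a primal cluster from a dual cluster carries weight $\sqrt q$. Sheffield \cite{She} encoded the infinite-volume model by an iid word, and showed for $q\in(0,4)$ that an associated non-Markovian walk on $\ZZ^2$ converges to a correlated Brownian motion. By \cite{DMS}, this Brownian motion describes a Liouville quantum gravity surface decorated by $\mathrm{CLE}_\kappa$, where $q=2+2\cos(8\pi/\kappa)$. The FK loops are recorded by the flexible orders in the word. The main theorem of Gwynne, Mao and Sun \cite{GMS} says that the times of these orders converge to the $\pi/2$-cone times of the Brownian motion.

Later work has extended these limit theorems in several directions. Gwynne and Sun proved local estimates \cite{GS2} and treated finite volume \cite{GS3}. Da Silva, Hu, Powell and Wong \cite{DHPW} found the limit of the walk at $q=4$. Tail exponents for loops were computed in \cite{BLR,GMS}, and Berestycki and Da Silva \cite{BD} obtained exact asymptotics for perimeters. The recent preprint \cite{OAI} gives convergence of finite FK maps in the conformal and metric senses. None of these works gives a rate of convergence for the walk or for the cone times.

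For walks with iid steps and exponential tails, the strong coupling theorems of \cite{KMT,Zai} give an error of order $\log n$. Gwynne, Holden and Sun \cite{GHS} used this to compare several families of planar maps with the mated-CRT map, and asked in \cite[Section 4]{GHS} whether Sheffield's walk has an analogous coupling.

We determine how well the walk can be coupled with Brownian motion (Theorems \ref{thm-as} and \ref{thm-Lk}). The optimal error is a positive power of $n$, whose exponent tends to $0$ as $q\to0$ and to $1/2$ as $q\to4$. We then prove the theorem of \cite{GMS} with the optimal exponent for the walk and with bounded error, before rescaling, for the cone times (Theorem \ref{thm-main}).

Several of our tools are adapted from other work. Our induction on scales is in the tradition of \cite{KMT}, and the use of a Gaussian summand to smooth the others recalls Sakhanenko's method \cite{Sak}; see \cite{BLW} for strong approximation under weaker dependence than we have here. Lemma \ref{lem-transport} is a two-component version of an inequality of Peyre \cite{Pey} and Ledoux \cite{Led}. Proposition \ref{prop-tail} uses a harmonic function in the manner of Denisov and Wachtel \cite{DW}. It is an analogue for durations of the perimeter asymptotics of \cite{BD}, and could probably also be deduced from them.

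\subsection{Inventory accumulation model}

Fix $p\in(0,1/2)$, corresponding to $q=4p^2/(1-p)^2$. Let $X=(X_i)_{i\in\ZZ}$ be iid letters. A letter is a burger $\mathsf h$ or $\mathsf c$ with probability $1/4$ each, an order $\mathsf H$ or $\mathsf C$ with probability $(1-p)/4$ each, or a flexible order $\sF$ with probability $p/2$. We give $\mathsf h,\mathsf H$ type $1$ and $\mathsf c,\mathsf C$ type $2$. Reading from left to right, $\mathsf H$ and $\mathsf C$ consume the latest remaining burger of their own type, and $\sF$ consumes the latest remaining burger of either type. Almost surely each $i$ has a match $\phi(i)$ \cite[Proposition 2.2]{She}.

The reduced word $X(a,b)$ consists of the letters of $X_a\dots X_b$ whose matches lie outside $[a,b]$. If $X_i=\sF$, then $\phi_*(i)$ denotes the match of the last order in $X(\phi(i),i)$, or $\phi(i)$ if there is no such order.

The walk $D=(D_1,D_2)$ has $D(0)=0$. At step $i$, the coordinate $D_j$ increases by one if a burger of type $j$ is produced and decreases by one if such a burger is consumed. We interpolate linearly and put $Z^n(t)=n^{-1/2}D(nt)$. By \cite[Theorem 2.5]{She}, $Z^n$ converges in law, locally uniformly, to the two-sided Brownian motion $Z=(Z_1,Z_2)$ with covariance matrix
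\[
\Gamma=\frac12\begin{pmatrix}1-p&p\\p&1-p\end{pmatrix}.
\]
The following exponents are used throughout:
\[
\mu=\frac{\pi}{2\big(\pi-\arctan(\sqrt{1-2p}/p)\big)}=\frac\kappa8,\qquad
\beta=1-\mu,\qquad \alpha=\frac{\beta}{2\mu}=\frac4\kappa-\frac12 .
\]
They satisfy $0<\alpha<\beta<1/2<\mu<1$.

\subsection{Cone times and main results}

For $t\in\RR$ let $s_j(t)=\sup\{s<t:Z_j(s)<Z_j(t)\}$, and put
\[
v(t)=s_1(t)\vee s_2(t),\qquad u(t)=s_1(t)\wedge s_2(t).
\]
We call $t$ a \emph{cone time} if $v(t)<t$. These are the $\pi/2$-cone times of \cite{GMS}. A cone time $t$ and an $\sF$-time $i$ have the \emph{same direction} if $v(t)=s_j(t)$, where $j$ is the type of $X_{\phi(i)}$. There are two rules in \cite{GMS} for selecting a cone time $t$ together with an $\sF$-time $i_n$.
\begin{itemize}
\item[(M)] Let $I$ be a bounded open interval and $a\in I$. Then $[v(t),t]$ is the largest interval of this form in $I$ which contains $a$, and $[\phi(i_n),i_n]$ is the largest interval of this form in $nI$ which contains $an$. If there is none, put $i_n=\lfloor an\rfloor$.
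\item[(S)] Let $a\in\RR$ and $r>0$. Then $t$ is the first cone time with $t\ge a$ and $t-v(t)\ge r$, and $i_n$ is the first $\sF$-time with $i_n\ge an$ and $i_n-\phi(i_n)\ge rn-1$.
\end{itemize}
We take $a$, $r$ and the endpoints of $I$ to be rational. By \cite[Theorem 1.8]{GMS}, copies $X^n$ of $X$ can be coupled with $Z$ so that almost surely $Z^n\to Z$ and, for each selection,
\begin{equation}\label{eq-gms}
n^{-1}\big(i_n,\phi(i_n),\phi_*(i_n)\big)\to\big(t,v(t),u(t)\big),
\end{equation}
with the directions eventually the same. Here and below, the discrete objects at scale $n$ are computed from $X^n$. Our main result is the sharp form of this statement.

\begin{thm}\label{thm-main}
Copies $X^n$ of $X$ can be coupled with $Z$ so that, for all $T,\ep>0$ and each selection \textup{(M)} or \textup{(S)}, the following hold with probability tending to $1$.
\begin{enumerate}
\item $\sup_{[-T,T]}|Z^n-Z|\le n^{\alpha-1/2+\ep}$.
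\item The times $i_n$ and $t$ have the same direction, and
\[
|i_n-nt|\le1,\qquad|\phi(i_n)-nv(t)|\le1,\qquad|\phi_*(i_n)-nu(t)|\le1 .
\]
\end{enumerate}
There is no coupling for which the first assertion holds with $\alpha$ replaced by a smaller number, and none for which the second holds with $1$ replaced by a number less than $1/2$.
\end{thm}

For the walk alone we prove more.

\begin{thm}\label{thm-as}
There is a coupling of $X$ and $Z$ in which almost surely $\sup_{[-n,n]}|D-Z|=n^{\alpha+o(1)}$. There are $c,C>0$ such that every coupling satisfies
\begin{equation}\label{eq-lower}
\PP\Big(\sup_{[0,n]}|D-Z|\le x\Big)\le C\exp\big(-c\,n\,x^{-1/\alpha}\big)\qquad\text{for all }n,x\ge1.
\end{equation}
\end{thm}

\begin{thm}\label{thm-Lk}
For each $k\in[1,\infty)$, with the infimum taken over all couplings,
\[
\inf\Big\|\sup_{[0,n]}|D-Z|\Big\|_k\asymp n^{\beta}.
\]
\end{thm}

For example, $(\alpha,\beta)=(1/6,1/4)$ for $q=1$ and $(\alpha,\beta)=(1/4,1/3)$ for $q=2$.

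The reason for the two exponents is as follows. A block of $m$ letters has about $m^\beta$ flexible orders matched before the block. These bias the rescaled walk by about $m^{\beta-1/2}$. An expectation detects this bias already when $m=n$. A single sample, which has $n/m$ blocks, detects it only if $(n/m)m^{2\beta-1}\gg1$, that is, if $m^\beta\ll n^\alpha$.

We do not identify the factor $n^{o(1)}$ in Theorem \ref{thm-as}, and we do not treat $q=4$ or finite volume.

\subsection{Implications for critical FK planar maps}

By \cite[Lemma 2.1]{GMS}, an $\sF$-time $i$ corresponds to a region of the map enclosed by a simple primal or dual cycle. Its area is $i-\phi(i)$ and its boundary length is $|X(\phi(i),i)|+1=|D(i)-D(\phi(i)-1)|+1$. The bounded complementary components of FK loops are regions of this kind, attached to maximal $\sF$-times \cite[Lemma 2.9]{GMS}. In the coupling of Theorem \ref{thm-main}, the region attached to $i_n$ therefore satisfies, with probability tending to $1$,
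\[
\big|\operatorname{Area}-n(t-v(t))\big|\le2,\qquad
\big|\operatorname{Length}-n^{1/2}|Z(t)-Z(v(t))|\big|\le n^{\alpha+\ep}.
\]
The corresponding errors in \cite{GMS} are $o(n)$ and $o(n^{1/2})$. We do not claim that the bound for the length is optimal.

\subsection{Basic notation}

We write $a\preceq b$ if $a\le Cb$ with $C$ depending only on $p$ and on parameters that have been fixed, and $a\asymp b$ if also $b\preceq a$. The $L^k$ norm is $\|\cdot\|_k$. The abbreviation w.h.p.\ means with probability tending to $1$ as $n\to\infty$, and $A_n=O_\PP(a_n)$ means that $A_n/a_n$ is tight. Integer parts are omitted when they play no role.

\subsection{Outline}

Section \ref{sec-prelim} collects basic estimates. Sections \ref{sec-upper} and \ref{sec-lower} prove the upper and lower bounds in Theorems \ref{thm-as} and \ref{thm-Lk}. Section \ref{sec-stable} shows that an error $\eta$ in the rescaled path moves the selected times by about $\eta^2$ at most. Section \ref{sec-surgery} removes this remaining error and proves Theorem \ref{thm-main}.

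\section{Probabilistic estimates}\label{sec-prelim}

\subsection{Known results}

Let $\pi_n$ be the probability that $X(1,n)$ has no burgers, and let $q_n$ be the probability that it is empty, with $\pi_0=q_0=1$. Let $K_0=0$, and let $K_1<K_2<\cdots$ be the positive $\sF$-times whose matches are at most $0$. Since $X(1,K_j)$ has no burgers, the words between consecutive $K_j$ are iid. Besides \eqref{eq-gms} and Sheffield's theorem, we use the following results.
\begin{itemize}
\item[(A)] $\PP(\max_{i\le n}|X(1,i)|\ge r\sqrt n)\le Ce^{-cr}$ \cite[Lemma 3.13]{She}.
\item[(B)] The sequences $\pi_n$ and $\PP(K_1>n)$ are regularly varying with indices $-\mu$ and $-\beta$ \cite[Proposition 6.1, Corollary 6.3]{GMS}.
\item[(C)] Given that $X(-n+1,0)$ has no burgers, $Z^n(-1)$ converges in law to a random point of the open first quadrant \cite[Theorem 5.1]{GMS}.
\item[(D)] The probability that $Z_1,Z_2\ge-\sqrt h$ on $[0,1]$ is $\asymp h^\mu$ as $h\to0$ \cite[Lemma 3.2]{GMS}.
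\item[(E)] $q_n=n^{-1-2\mu+o(1)}$ along even $n$ \cite{GS2}.
\end{itemize}
See \cite{BGT} for the facts on regular variation and renewal processes used below.

\subsection{The walk of a finite word}

For $a\in\ZZ$, let $N_a(n)$ be the number of $\sF$'s in $X(a+1,a+n)$. Let $\wh D_a$ be the walk $D(a+\cdot)-D(a)$ on $[0,\infty)$, modified so that each $\sF$ with match at most $a$ makes the step $(-1/2,-1/2)$. We drop the subscript when $a=0$. The path $\wh D_a|_{[0,n]}$ is a function of $X_{a+1}\dots X_{a+n}$, and
\begin{equation}\label{eq-local}
\sup_{t\le n}|D(a+t)-D(a)-\wh D_a(t)|\le N_a(n).
\end{equation}
For $a\ge0$ the same bound holds with $\wh D$ in place of $D$. Put
\begin{equation}\label{eq-lambda}
\lambda_n=1+\EE N(n)=1+\frac p2\sum_{i=0}^{n-1}\pi_i\sim\frac{p}{2\beta}\,n\pi_n .
\end{equation}
This sequence is regularly varying with index $\beta$. The renewal property gives $\EE\binom{N(n)}{k}\le\lambda_n^k$. Decomposing according to the last renewal in $[0,n]$ gives $1\ge\lambda_n\PP(K_1>n)$. Hence
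\begin{equation}\label{eq-renewal}
\|N(n)\|_k\preceq\lambda_n\quad\text{for each }k,\qquad\PP(K_1>n)\le1/\lambda_n .
\end{equation}
In particular $n^{-1/2}\wh D(n\,\cdot)$ converges in law to $Z$. By (A), all moments of its supremum on $[0,1]$ are bounded.

\begin{lem}\label{lem-cov}
We have $\EE\wh D(n)=0$ and $|\operatorname{Cov}\wh D(n)-n\Gamma|\preceq\sqrt n\,\lambda_n$.
\end{lem}

\begin{proof}
The sum of the two coordinates is a simple random walk, and their difference is symmetric. So the mean vanishes. Fix a unit vector $e$ and let $\sigma_n=n^{-1/2}\|e\cdot\wh D(n)\|_2$. By \eqref{eq-local}, $\wh D(2n)$ is within $N_n(n)$ of a sum of two independent copies of $\wh D(n)$. Thus $|\sigma_{2n}-\sigma_n|\preceq n^{-1/2}\lambda_n$. We sum this over the scales $2^jn$, using $\beta<1/2$ and $\sigma_m^2\to e\cdot\Gamma e$, to get $|\sigma_n^2-e\cdot\Gamma e|\preceq n^{-1/2}\lambda_n$.
\end{proof}

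\subsection{Brownian motion lemmas}

Let $\cS_a$ be the closed set of $t\ge a$ at which both coordinates of $Z$ equal their minima over $[a,t]$. Apart from $a$, its points are the cone times $t>a$ with $v(t)\le a$. Call $s$ a \emph{right minimum} if, for some $j$, we have $Z_j\ge Z_j(s)$ on a right neighborhood of $s$. If $t$ is a cone time, then $s_1(t)$ and $s_2(t)$ are right minima. A fixed time is almost surely neither a cone time nor a right minimum.

\begin{lem}\label{lem-bm}
Fix $r>0$. Almost surely the following hold.
\begin{enumerate}
\item No cone time is a right minimum.
\item For rational $a<a'$, $t\in\cS_{a'}$ and $j=1,2$, we have $Z_j(t)\ne\min_{[a,a']}Z_j$.
\item For every cone time $t$ and $j=1,2$, we have $Z_j>Z_j(t)$ on $(s_j(t),t)$.
\item No cone time has $t-v(t)=r$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix $\theta,\ep>0$ and cut a bounded interval into pieces of small length $h$. Suppose a piece contains a cone time with $t-v(t)\ge\theta$. By H\"older continuity, both coordinates, run backward from the left end of the piece, drop by at most $h^{1/2-\ep}$ in time $\theta/2$. By (D) this has probability $h^{\mu-O(\ep)}$. If the piece also contains a right minimum lasting for time $\theta$, then an independent event of probability $h^{1/2-O(\ep)}$ occurs to its right. Since $\mu+1/2>1$, a union bound proves (1).

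The same count shows that the cone times have Hausdorff dimension at most $\beta$. Their image under $Z_j$ has dimension at most $2\beta<1$, so it is Lebesgue null. By Fubini's theorem and scaling, a fixed negative number is almost surely not of the form $Z_j(t)-Z_j(a')$ with $t\in\cS_{a'}$. Conditioning on the past of $a'$ gives (2). If $Z_j(s)=Z_j(t)$ with $s_j(t)<s<t$, then rationals $s_j(t)<a<s<a'<t$ with $a'>v(t)$ contradict (2). This proves (3).

For (4), fix a rational $a$ and let $L=\{t-v(t):t\in\cS_a,\ t>a\}$. Since $v$ is non-increasing on $\cS_a$, both $t$ and $-v(t)$ are non-decreasing $1$-Lipschitz functions of $t-v(t)\in L$. Their images are null, so their derivatives vanish almost everywhere on $L$. These derivatives add up to $1$, so $L$ is null. Thus the set of all values of $t-v(t)$ is null, and (4) follows by Fubini's theorem and scaling.
\end{proof}

\section{Strong coupling}\label{sec-upper}

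\subsection{Statement and overview of the proof}

\begin{prop}\label{prop-coupling}
Fix $k\ge1$. For each $n$ there is a coupling of $X_1\dots X_n$ and $Z$ with $\|\sup_{[0,n]}|\wh D-Z|\|_k\preceq\lambda_n$.
\end{prop}

If we concatenate $K$ independent couplings, the error at the endpoint grows by a factor $\sqrt K$, and we can afford only $K^\beta$. So we add the accumulated error, as a drift, to the last Gaussian block. The resulting path is not Gaussian, but its density is close to $1$, and a small transport makes it Gaussian again. This transport barely moves the endpoint, because the first two moments of the endpoint are almost correct.

After proving the proposition, we use it to show that $\lambda_n\asymp n^\beta$ and to construct the almost sure coupling.

\subsection{A transport lemma}

Let $\gamma$ denote standard Gaussian measure.

\begin{lem}\label{lem-transport}
Let $k\ge2$, let $f\in L^k(\gamma)$ be a probability density on $\RR^2\times\RR^d$, and let $g$ be the density of its first marginal. There is a coupling of $\Xi\sim f\gamma$ and $\Xi'\sim\gamma$ such that, with the subscript $1$ denoting the component in $\RR^2$,
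\[
\|\Xi_1-\Xi_1'\|_k\le2k\|g-1\|_{L^k(\gamma)},\qquad\|\Xi-\Xi'\|_k\le6k\|f-1\|_{L^k(\gamma)}.
\]
\end{lem}

\begin{proof}
By approximation in $L^k(\gamma)$ and weak compactness of couplings, we may assume that $f$ is smooth, positive, and constant outside a compact set. By Mehler's formula, the Ornstein--Uhlenbeck semigroup in any dimension satisfies $|\nabla P_tF|\le(e^{2t}-1)^{-1/2}(P_tF^2)^{1/2}$. The prefactor has integral $\pi/2$. Let $P_t^{(j)}$ act on the $j$th component, and define $V=(V_1,V_2)$ by
\[
V_1=\int_0^\infty\nabla_1P^{(1)}_t(g-1)\,dt,\qquad V_2=\int_0^\infty\nabla_2P_t^{(2)}(f-g)\,dt .
\]
Then $\|V_1\|_k\le\frac\pi2\|g-1\|_k$, $\|V_2\|_k\le\pi\|f-1\|_k$, and $\operatorname{div}(V\gamma)=(1-f)\gamma$.

Let $\rho_s=1-s+sf$. The field $V/\rho_s$ is bounded and Lipschitz, and by the continuity equation its flow carries $\gamma$ to $\rho_s\gamma$. Since $\rho_s\ge1-s$, the displacement of the $j$th component by time $1$ has $L^k$ norm at most
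\[
\int_0^1\Big(\int|V_j|^k\rho_s^{1-k}\,d\gamma\Big)^{1/k}ds\le\|V_j\|_k\int_0^1(1-s)^{1/k-1}ds=k\|V_j\|_k.\qedhere
\]
\end{proof}

\subsection{Induction on scales}

Put $W=\Gamma^{-1/2}\wh D$. Given a coupling of $X_1\dots X_\ell$ with a random walk $B$ with standard Gaussian steps in $\RR^2$, we call
\[
r=\|W(\ell)-B(\ell)\|_k\qquad\text{and}\qquad e=\Big\|\max_{i\le\ell}|W(i)-B(i)|\Big\|_k
\]
its errors.

\begin{lem}\label{lem-step}
Let $k\ge4$ and let $K\ge2k$ be an integer. There are constants $C_0=C_0(k)\geq1$ and $C=C(k,K,p)\ge1$ with the following property. If there is a coupling of length $\ell$ with errors $r\le\sqrt\ell$ and $e$, then there is one of length $K\ell$ with errors
\[
r'\le C_0K^{1/k}r+C\big(r^2/\sqrt\ell+\lambda_\ell\big),\qquad e'\le K^{1/k}e+C(r+\lambda_\ell).
\]
\end{lem}

\begin{proof}
The values of $C_0$ and $C$ may change from line to line. Concatenate $K$ independent copies of the given coupling to get $X_1\dots X_{K\ell}$ and $B$. Let $\sqrt\ell\,G_j$ be the increment of $B$ over block $j$, and let $\sqrt\ell\,(G_j+E_j)$ be the endpoint of the walk $W$ built from block $j$ alone. Put
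\[
\delta=\|E_j\|_k=r/\sqrt\ell,\qquad\eta=\lambda_\ell/\sqrt\ell,\qquad\ol E_j=E_j\one_{|E_j|\le1},\qquad\xi=\sum_{j<K}\ol E_j .
\]

\emph{Step 1: the drift.} Obtain $\wt B$ from $B$ by adding $\xi/\sqrt\ell$ to each step of the last block. Since $\xi$ is independent of that block, $\EE F(\wt B)=\EE[F(B)M]$ for bounded $F$, where $M=\exp(\xi\cdot G_K-|\xi|^2/2)$. Since $|\xi|\le K$,
\begin{equation}\label{eq-M}
|M-1|\le C|\xi|e^{C|G_K|},\qquad|M-1-\xi\cdot G_K|\le C\sum_{j<K}|\ol E_j|^2e^{C|G_K|}.
\end{equation}
The steps of $\wt B$ have density $f=\EE[M\mid B]$ with respect to $\gamma$. By the first bound and independence, $\|f-1\|_k\le C\delta$.

\emph{Step 2: the law of the endpoint.} Let $S=K^{-1/2}\sum_jG_j$. The density of $\wt B(K\ell)/\sqrt{K\ell}$ with respect to $\gamma$ is given by $g(S)=\EE[M\mid S]$. We claim that
\begin{equation}\label{eq-g}
\|g-1\|_k\le C_0K^{-1/2}\delta+C(\delta^2+\eta).
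\end{equation}
Let $F$ be a function of blocks $j$ and $K$, and let $\ol F=\EE[F\mid G_j+G_K]$. Then $\EE[F\mid S]$ is the image of $\ol F$ under the Ornstein--Uhlenbeck operator with correlation $\sqrt{2/K}$. Let $\Pi$ be the orthogonal projection onto polynomials of degree at most $2$ in $G_j+G_K$. Since $K\ge2k$, Nelson's hypercontractive inequality \cite[Chapter 5]{Jan} and the Hermite expansion give
\begin{equation}\label{eq-hyper}
\|\EE[F\mid S]\|_k\le\|F\|_2,\qquad\|\EE[F\mid S]\|_k\le\|\Pi F\|_2+(2k/K)^{3/2}\|F\|_2 .
\end{equation}
By the first inequality and $k\ge4$, the remainder in \eqref{eq-M} contributes at most $C\delta^2$ to $\|g-1\|_k$.

Now take $F=\ol E_j\cdot G_K$, so that $\|F\|_2\le\delta$. Let $P$ be a fixed polynomial of degree at most $2$. Integrating by parts in $G_K$, and using that $\nabla P$ is affine, we get
\begin{align*}
\EE[F\,P(G_j+G_K)]&=\EE[\ol E_j\cdot\nabla P(G_j)]=\EE[E_j\cdot\nabla P(G_j)]+O(\delta^2)\\
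&=\EE[P(G_j+E_j)-P(G_j)]+O(\delta^2)=O(\eta+\delta^2).
\end{align*}
The second equality uses $|E_j-\ol E_j|\le|E_j|^2$, and the last uses Lemma \ref{lem-cov}. Thus $\|\Pi F\|_2\le C(\eta+\delta^2)$. Summing the second inequality of \eqref{eq-hyper} over $j<K$ proves \eqref{eq-g}.

\emph{Step 3: transport.} Apply Lemma \ref{lem-transport} to the vector of steps of $\wt B$, in orthonormal coordinates whose first two are the normalized endpoint. We obtain a Gaussian random walk $B'$, which we sample conditionally on $\wt B$. By \eqref{eq-g} and the Cauchy--Schwarz inequality,
\[
\|B'(K\ell)-\wt B(K\ell)\|_k\le C_0r+C(r^2/\sqrt\ell+\lambda_\ell),\qquad\Big\|\max_{i\le K\ell}|B'(i)-\wt B(i)|\Big\|_k\le Cr .
\]
By \eqref{eq-local} and \eqref{eq-renewal}, the uniform distance between $W$ and the concatenation of the walks of the $K$ blocks has $L^k$ norm at most $C\lambda_\ell$. Up to this error, $\ell^{-1/2}|W(K\ell)-\wt B(K\ell)|$ is at most
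\[
|E_K|+\sum_{j<K}|E_j|\one_{|E_j|>1}\le2\max_j|E_j|+\sum_{i\ne j}|E_j|\one_{|E_i|>1}.
\]
By independence and Markov's inequality, the right side has $L^k$ norm at most $2K^{1/k}\delta+K^2\delta^2$. This gives the bound for $r'$.

Up to the same error, $\max|W-\wt B|$ is at most the largest of the $K$ errors within blocks plus $2\sqrt\ell\sum_j|E_j|$. This gives the bound for $e'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-coupling}]
We may assume that $k>\max(4,1/\beta)$. Choose $K\ge2k$ so that $A:=C_0K^{1/k}+1<K^\beta$. If $r\le\sqrt\ell/C$, then Lemma \ref{lem-step} gives
\[
r'\le Ar+C\lambda_\ell .
\]
For large $\ell$ the right side is at most $\sqrt{K\ell}/C$, since $A<\sqrt K$ and $\lambda_\ell=o(\sqrt\ell)$. So the lemma can be iterated.

Convergence in law and boundedness of moments provide a coupling of some large length $\ell_0$ with $r\le\sqrt{\ell_0}/C$. Iterate from this coupling. Since $\lambda_{K\ell}/\lambda_\ell\to K^\beta>A>K^{1/k}$, first $r/\lambda_\ell$ and then $e/\lambda_\ell$ stay bounded along $\ell=K^j\ell_0$. General $n$ follows by restriction. Finally, interpolate the Gaussian walk with Brownian bridges, at a cost $O(\sqrt{\log n})$, and apply $\Gamma^{1/2}$.
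\end{proof}

\subsection{Removing the slowly varying factor}

\begin{prop}\label{prop-tail}
There is $c\in(0,\infty)$ such that $\pi_n\sim cn^{-\mu}$. Consequently $\lambda_n\asymp n^\beta$.
\end{prop}

\begin{proof}
A linear map which turns $Z$ into a standard Brownian motion sends the first quadrant to a cone of angle $\pi/(2\mu)$. Let $\Psi$ be the pullback of the harmonic function $r^{2\mu}\sin(2\mu\theta)$ on this cone, extended by zero. It is positive in the open quadrant, homogeneous of degree $2\mu<2$, and satisfies $|\nabla\Psi(z)|\preceq|z|^{2\mu-1}$. For every $z$, the process $\Psi(z+Z)$, killed when $z+Z$ is first outside the open quadrant, is a martingale.

Let $R(t)=D(-t)$. Let $\mathcal E_n$ be the event that $X(-n+1,0)$ has no burgers, or equivalently that $R$ stays in the closed quadrant until time $n$. Put $a_n=\EE[\Psi(R(n));\mathcal E_n]$. The increments of $R$ after time $m$ are independent of $\mathcal E_m$. Splitting $[1,n]$ dyadically and using (A) and (B), we find
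\[
\|R(n)\one_{\mathcal E_n}\|_2\preceq\sum_{2^j\le n}(2^j\pi_{2^j})^{1/2}\preceq(n\pi_n)^{1/2}.
\]
So the conditional laws of $\Psi(R(n)/\sqrt n)$ given $\mathcal E_n$ are uniformly integrable. By (C), $a_n\sim c'n^\mu\pi_n$ for some $c'\in(0,\infty)$. In particular $a_n$ is slowly varying.

Fix $\nu\in(\beta,1/2)$ and a small $\ep>0$. Let $O_n\in\ZZ^2$ count the letters $\mathsf H$ and $\mathsf C$ in $X(-n+1,0)$, so that $|R(n)-O_n|\le N_{-n}(n)$ on $\mathcal E_n$. Apply Proposition \ref{prop-coupling}, with $k$ large, to $X_{-2n+1}\dots X_{-n}$, and reverse time. We get a copy $B$ of $Z|_{[0,n]}$, independent of $X_{-n+1}\dots X_0$, such that on $\mathcal E_n$, outside an event of probability $O(n^{-10})$,
\[
\sup_{0\le t\le n}|R(n+t)-O_n-B(t)|\le n^\nu,\qquad|R(n)|+|R(2n)|\le n^{1/2+\ep}.
\]
Let $z_\pm=O_n\pm2n^\nu(1,1)$. Let $\Psi_\pm$ equal $\Psi(z_\pm+B(n))$ if $z_\pm+B$ stays in the open quadrant, and $0$ otherwise. When $\mathcal E_n$ and the last display hold, we have, with $\Delta=Cn^{\nu+\mu-1/2+\ep}$,
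\[
\Psi_--\Delta\le\Psi(R(2n))\one_{\mathcal E_{2n}}\le\Psi_++\Delta,\qquad|\Psi(z_\pm)-\Psi(R(n))|\le\Delta .
\]
Also $\EE[\Psi_\pm\mid X_{-n+1}\dots X_0]=\Psi(z_\pm)$. All these variables have $L^2$ norm $O(n^2)$, so the exceptional event contributes $O(n^{-3})$. Hence, for some $\theta>0$,
\[
|a_{2n}-a_n|\preceq\Delta\pi_n+n^{-3}\preceq n^{-\theta}.
\]
Thus $a_{2^j}$ converges at rate $2^{-\theta j}$. A slowly varying sequence cannot decay at this rate, so the limit is positive. By the uniform convergence theorem for slowly varying functions, $a_n$ has the same limit. The last assertion follows from \eqref{eq-lambda}.
\end{proof}

The upper bound in Theorem \ref{thm-Lk} follows from Propositions \ref{prop-coupling} and \ref{prop-tail}, together with \eqref{eq-local} and \eqref{eq-renewal}.

\subsection{The almost sure coupling}

\begin{lem}\label{lem-track}
Fix a small $\ep>0$. Conditionally on $(X_i)_{i\le0}$, the word $X_1\dots X_n$ can be coupled with $Z|_{[0,n]}$ so that $\PP(\sup_{[0,n]}|D-Z|>n^{\alpha+\ep})\preceq n^{-\ep/2}$, uniformly in the conditioning.
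\end{lem}

\begin{proof}
Let $m=\lceil n^{1/(2\mu)+\ep}\rceil$, so that $m^\beta\asymp n^{\alpha+\beta\ep}$. Cover $[0,n]$ with blocks of length $m$. Apply Proposition \ref{prop-coupling} independently in each block, with $k$ large, and concatenate the Brownian paths to get $B$.

Let $E_j$ be the increment of $D-B$ over block $j$, and let $E_j^*$ be the largest displacement of $D-B$ in that block from its value at the start of the block. By \eqref{eq-local}, $\|E_j^*\|_k\preceq m^\beta$ whatever the past. Define $\wt B$ by adding the constant drift $E_{j-1}/m$ to $B$ on block $j$, with $E_0=0$. Then $D(jm)-\wt B(jm)=E_j$, so
\[
\sup_{[0,n]}|D-\wt B|\le2\max_jE_j^*\le n^{\alpha+\ep}
\]
outside an event of probability $O(n^{-1})$.

The Brownian path in each block is independent of all earlier letters and paths. By the Cameron--Martin formula, applied block by block, the relative entropy of the law of $\wt B$ with respect to that of $Z$ is at most
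\[
\sum_j\frac{\EE|\Gamma^{-1/2}E_j|^2}{2m}\preceq nm^{-2\mu}\le n^{-\ep}.
\]
By Pinsker's inequality, $\wt B$ can be coupled to equal $Z$ outside an event of probability $O(n^{-\ep/2})$.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem \ref{thm-as}]
Divide $\RR$ into $[-1,1]$ and the intervals $\pm[2^j,2^{j+1}]$, $j\ge0$. Given $X$, sample the increments of $Z$ on these intervals independently, using translates of the couplings in Lemma \ref{lem-track}. On $\pm[2^j,2^{j+1}]$ we take $\ep=\ep_j$, where $\ep_j\to0$ so slowly that the failure probabilities are summable.

Each piece of $Z$ is Brownian conditionally on the letters and the pieces to its left. Hence $Z$ is a two-sided Brownian motion. The Borel--Cantelli lemma gives $\sup_{[-n,n]}|D-Z|\le n^{\alpha+o(1)}$ almost surely.
\end{proof}

\section{Lower bounds}\label{sec-lower}

When the most recent burgers are nearly all of type $2$, the flexible orders that follow consume mainly that type. Brownian motion has no such memory. The next lemma turns this into a test function. For a path $w$, write $w^{(m)}(t)=m^{-1/2}w(mt)$, $t\in[-1,1]$.

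\begin{lem}\label{lem-test}
There are $c>0$ and a bounded Lipschitz function $\Phi$ on $C([-1,1],\RR^2)$, depending only on increments, such that $\EE\Phi(Z)=0$ and, for all large $m$,
\[
\EE\big[\Phi(D^{(m)})\mid(X_i)_{i\le-m}\big]\ge cm^{\beta-1/2}\qquad\text{almost surely}.
\]
\end{lem}

\begin{proof}
Let $A$ be large. Let $\chi$ be a Lipschitz function of the increments of $w|_{[-1,0]}$, with values in $[0,1]$, which is positive exactly when
\[
w_1(0)-\min_{[-1,0]}w_1<1/A\qquad\text{and}\qquad w_2(0)-\min_{[-1,0]}w_2>A .
\]
Let $\psi(w)$ be the increment of $w_1-w_2$ over $[0,1]$, truncated to $[-A,A]$. Put $\Phi=\chi\psi$. Then $\EE\Phi(Z)=0$. By \eqref{eq-local}, $\EE[\chi(D^{(m)})\mid(X_i)_{i\le-m}]\to\EE\chi(Z)>0$, uniformly in the conditioning. It therefore suffices to show that $\EE[\psi(D^{(m)})\mid(X_i)_{i\le0}]\ge\lambda_m/(2\sqrt m)$ whenever $\chi(D^{(m)})>0$.

In that case $X(-m+1,0)$ has fewer than $\sqrt m/A$ burgers of type $1$ and more than $A\sqrt m$ of type $2$. Let $\mathcal G$ be the event, determined by $X_1\dots X_m$, that
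\[
N(m)\le\sqrt m/A,\qquad\sup_{[0,m]}|\wh D|\le A\sqrt m/4,\qquad\min_{[0,m/A]}\wh D_1\le-2\sqrt m/A .
\]
Then $\limsup_m\PP(\mathcal G^c)\to0$ as $A\to\infty$. On $\mathcal G$, all type $1$ burgers of $X(-m+1,0)$ are consumed by time $m/A$, while some of its type $2$ burgers remain at time $m$. So each $\sF$ in $(m/A,m]$ with match at most $0$ consumes a burger of type $2$, and adds $1$ to $D_1-D_2$. Moreover, on $\mathcal G$ the truncation has no effect for either $D$ or $\wh D$. Therefore
\[
\sqrt m\,\big(\psi(D^{(m)})-\psi(\wh D^{(m)})\big)\ge N(m)-2N(m/A)-2N(m)\one_{\mathcal G^c}.
\]
By symmetry, $\psi(\wh D^{(m)})$ has mean zero. By \eqref{eq-lambda} and \eqref{eq-renewal}, the right side has mean at least $\lambda_m/2$ if first $A$ and then $m$ are large.
\end{proof}

\begin{proof}[Proof of the lower bounds in Theorems \ref{thm-as} and \ref{thm-Lk}]
Apply Lemma \ref{lem-test} to the interval $[0,2m]$, with $m=\lfloor n/2\rfloor$. Since $\Phi$ is Lipschitz, every coupling satisfies $n^\beta\preceq\EE\sup_{[0,n]}|D-Z|$. This completes the proof of Theorem \ref{thm-Lk}.

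For \eqref{eq-lower}, let $m=\lceil C_1x^{1/\beta}\rceil$ with $C_1$ large, $K=\lfloor n/2m\rfloor$, and $\delta=cm^{\beta-1/2}$. If $K=0$, then $nx^{-1/\alpha}$ is bounded and there is nothing to prove. Otherwise let $S(w)$ be the sum of the values of $\Phi$ on the rescaled restrictions of $w$ to the first $K$ blocks of length $2m$. By Lemma \ref{lem-test} and Azuma's inequality,
\[
\PP\big(S(D)\le2K\delta/3\big)+\PP\big(S(Z)\ge K\delta/3\big)\le2e^{-c'K\delta^2}.
\]
If $\sup_{[0,n]}|D-Z|\le x$, then $|S(D)-S(Z)|\preceq Kx/\sqrt m$, so $|S(D)-S(Z)|\le K\delta/3$ by the choice of $C_1$. Thus one of the two events above occurs. Since $K\delta^2\asymp nm^{-2\mu}\asymp nx^{-1/\alpha}$, we obtain \eqref{eq-lower}. By the Borel--Cantelli lemma, the error in any coupling is almost surely at least $n^{\alpha-o(1)}$.
\end{proof}

\section{Stability of the cone times}\label{sec-stable}

\subsection{Statement and overview of the proof}

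It is convenient to replace (M) and (S) by a single rule. For rational $a<b$, let $t^-=t^-(a,b)$ be the last point of $\cS_a$ in $[a,b]$, and let $t^+=t^+(a,b)$ be its first point after $b$. Define $t_n^\pm$ in the same way from the rescaled renewal set
\[
\cS_a^n=n^{-1}\big(\{\lfloor an\rfloor\}\cup\{i>an:X_i=\sF,\ \phi(i)\le an\}\big).
\]
By (B) and the Dynkin--Lamperti theorem, $(t_n^-,t_n^+)$ converges in law to a pair with a density on $(a,b)\times(b,\infty)$.

The six \emph{marked times} of $(a,b)$ are $t^\pm$ and $s_j(t^\pm)$, $j=1,2$. Their \emph{discrete counterparts} are $t_n^\pm$ and the times $s_j^n(t_n^\pm)$ defined as follows. If $X_i=\sF$ and $X_{\phi(i)}$ has type $j$, then $s_j^n(i/n)=\phi(i)/n$ and $s^n_{3-j}(i/n)=\phi_*(i)/n$.

\begin{prop}\label{prop-stable}
Let $n^{-1/2}\le\eta_n\to0$. Suppose that $X^n$ and $Z$ are coupled so that, for each $T$, w.h.p.\ $\sup_{[-T,T]}|Z^n-Z|\le\eta_n$. Then the following hold.
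\begin{enumerate}
\item Each marked time is within $O_\PP(\eta_n^2\log^2\eta_n)$ of its counterpart, and w.h.p.\ $t^\pm$ and $nt_n^\pm$ have the same direction.
\item Fix two marked times, possibly of different pairs $(a,b)$. W.h.p., if they are equal then so are their counterparts.
\item For each selection \textup{(M)} or \textup{(S)}, there are random rationals $a'<b'$ and a sign such that $t=t^\pm(a',b')$ almost surely and $i_n=nt_n^\pm(a',b')$ w.h.p.
\end{enumerate}
\end{prop}

A cone time of either path is an approximate cone time of the other. So the main step is to show that no approximate cone time lies deep inside the gap $(t^-,t^+)$, or inside its discrete analogue. This is a statement about each marginal law separately, which is why the proposition holds for any coupling.

\subsection{Approximate cone times in a gap}

Fix $a<b$. For $t\ge a$ let
\[
Y(t)=\sum_{j=1}^2\Big(Z_j(t)-\min_{[a,t]}Z_j\Big),
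\]
and define $Y^n$ likewise from $Z^n$, starting at $\lfloor an\rfloor/n$. The zero set of $Y$ is $\cS_a$. The number of burgers in $X(\lfloor an\rfloor+1,i)$ is $\sqrt n\,Y^n(i/n)$, so $Y^n$ vanishes on $\cS_a^n$.

\begin{lem}\label{lem-gap}
For each $\zeta>0$ there is $A$ such that, for all large $n$ and all $\eta\ge n^{-1/2}$,
\[
\PP\big(Y^n<\eta\text{ somewhere in }(t_n^-+A\eta^2,\,t_n^+-A\eta^2)\big)\le\zeta .
\]
The same bound holds for $Y$ and $t^\pm$, for every $\eta>0$.
\end{lem}

\begin{proof}
By translation we may assume that $a=0$, so that $n\cS_a^n=\{K_j\}_{j\ge0}$. Let $x\ge1$, and let $\rho$ be a stopping time at which $X(1,\rho)$ has at most $x$ burgers. We first show that
\begin{equation}\label{eq-clear}
\PP\big(\text{no }K_j\text{ lies in }(\rho,\rho+y]\mid X_1\dots X_\rho\big)\preceq(x^2/y)^\beta,\qquad y\ge1.
\end{equation}
Let $M$ be the first $j$ for which $X(1,K_j)$ has at least $x$ letters $\mathsf H$ and at least $x$ letters $\mathsf C$. For a large constant $C$, the word $X(1,Cx^2)$ has this property with probability at least $3/4$, by Sheffield's theorem. By Markov's inequality, $N(Cx^2)+1\le4\lambda_{Cx^2}$ with probability at least $3/4$. Thus $\PP(M\le4\lambda_{Cx^2})\ge1/2$. The words between renewals are iid and their unmatched orders accumulate, so $\EE M\preceq x^{2\beta}$. By Wald's identity and \eqref{eq-renewal},
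\[
y\,\PP(K_M>y)\le\EE M\cdot\EE[K_1\wedge y]\preceq x^{2\beta}y^{1-\beta}.
\]
Now compute $K_M$ from the word after $\rho$. All burgers of $X(1,\rho)$ are consumed before time $\rho+K_M$, so this time is a renewal for the original word. This proves \eqref{eq-clear}.

Put $x=2\eta\sqrt n$ and $y=\lfloor Ax^2/8\rfloor$, with $A$ large. On the event in the lemma, there is an integer $i$ with $nt_n^-+y\le i<nt_n^+-y$ such that $X(1,i)$ has at most $x$ burgers.

If $i\ge bn$, apply \eqref{eq-clear} to the first time $\rho\ge bn$ with at most $x$ burgers. This case has probability $O(A^{-\beta})$.

Suppose instead that $i<bn$. Choose $\theta>0$ so that $\PP(t_n^+\le b+\theta)\le\zeta/2$ for large $n$. Let $\rho_j$ be the first time $\rho\ge K_j+y$ with at most $x$ burgers. If $t_n^+>b+\theta$, then there is a $j$ such that $K_j\le bn$, $K_{j+1}>K_j+y$, and there is no renewal in $(\rho_j,\rho_j+\theta n]$. The first two conditions are determined by time $\rho_j$. By \eqref{eq-clear}, the expected number of such $j$ is
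\[
\preceq\lambda_{bn}\,\PP(K_1>y)\Big(\frac{x^2}{\theta n}\Big)^\beta\preceq(\theta A)^{-\beta}.
\]
This proves the discrete statement.

For the continuum statement, take a coupling with $Z^n\to Z$ almost surely. Limit points of $\cS_a^n$ lie in $\cS_a$, and $b\notin\cS_a$. So $\limsup t_n^-\le t^-$ and $\liminf t_n^+\ge t^+$; in particular $t^+<\infty$. Also $Y^n(t^\pm)\to0$, so the discrete statement gives the opposite inequalities in probability. Hence $t_n^\pm\to t^\pm$ in probability. The event in the lemma is open as a condition on the path and the two times, so the bound passes to the limit.
\end{proof}

The proof also shows that $(t^-,t^+)$ has a density on $(a,b)\times(b,\infty)$. In particular $a$ is almost surely an accumulation point of $\cS_a$.

\subsection{Proof of Proposition \ref{prop-stable}}

\begin{proof}[Proof of (1)]
W.h.p.\ $|Y^n-Y|<7\eta_n$ on any given compact set. So $Y^n(t^\pm)$ and $Y(t_n^\pm)$ are less than $7\eta_n$ w.h.p. Both gaps contain $b$, at a distance from their endpoints which is bounded below in probability. The two parts of Lemma \ref{lem-gap} now give $|t_n^\pm-t^\pm|=O_\PP(\eta_n^2)$.

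Write $t=t^\pm$, $t_n=t_n^\pm=i/n$ and $\eta'=\eta_n|\log\eta_n|$. By L\'evy's modulus of continuity, w.h.p.\ $|Z^n(t_n)-Z(t)|\le\eta'$. Let $j$ be the type of $X_{\phi(i)}$ and let $s=s_j^n(t_n)$. Then $s\le a$, and
\begin{equation}\label{eq-level}
Z_j^n(s)=Z_j^n(t_n)+n^{-1/2},\qquad Z_j^n\ge Z_j^n(t_n)\text{ on }[s,t_n].
\end{equation}
So w.h.p.\ both $s$ and $s_j(t)$ lie between the times at which $Z_j$, run backward from $a$, first reaches $Z_j(t)+2\eta'$ and $Z_j(t)-2\eta'$. The number $Z_j(t)-Z_j(a)$ is negative and independent of the increments before $a$. Hence these two times differ by $O_\PP(\eta'^2)$.

The inequality in \eqref{eq-level} also holds for the other coordinate $j'$. As above, this gives $s_{j'}(t)\le s_j(t)+O_\PP(\eta'^2)$. Planar Brownian motion does not hit points, so $s_1(t)\ne s_2(t)$ almost surely. Therefore w.h.p.\ $v(t)=s_j(t)$, which is the claim about directions. In that case $Z_{j'}(v(t))>Z_{j'}(t)$, so w.h.p.\ $X(\phi(i),i)$ is not empty. Then \eqref{eq-level} holds for $j'$ and $s=\phi_*(i)/n$, and the same argument applies.
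\end{proof}

\begin{proof}[Proof of (2)]
Let $t$ and $t'$ be marked cone times of $(a,b)$ and $(a',b')$, with $a\le a'$. By Lemma \ref{lem-bm}(1), no $s_j(t)$ or $s_j(t')$ is a cone time. For the same reason $s_j(t)=s_j(t')$ forces $t=t'$, since otherwise the earlier of $t,t'$ would be a right minimum. If $s_j(t)=s_{3-j}(t')$, then $Z-Z(a)$, run backward from $a$, hits a point determined by the increments after $a$. This has probability zero.

It remains to show that w.h.p.\ $t=t'$ implies $t_n=t_n'$. If $t=t'$ and $a<a'$, then by Lemma \ref{lem-bm}(2) both coordinates of $Z$ fall strictly below their minima over $[a,a']$ before time $t$. So in all cases $\cS_a$ and $\cS_{a'}$ agree in a neighborhood of $t$, and w.h.p.\ so do $\cS_a^n$ and $\cS^n_{a'}$.

The times $t^+$ are stopping times. By the strong Markov property they are limits from the right of points of the corresponding set $\cS_a$ or $\cS_{a'}$. So $t$ and $t'$ are both of the form $t^-$ or both of the form $t^+$. Thus, near $t$, the times $t_n$ and $t_n'$ are endpoints on the same side of macroscopic gaps in the same set. They differ by $o(1)$, so they are equal.
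\end{proof}

\begin{proof}[Proof of (3)]
The limit in \eqref{eq-gms} is a measurable function of $Z$. So \eqref{eq-gms} holds in probability under any coupling for which $Z^n\to Z$ in probability.

In case (M) we have $t\in\cS_a$. If points $t_k\in\cS_a$ decreased strictly to $t$, then $v(t_k)\to v(t)$ by the definition of $v$. This would contradict maximality. So $t=t^-(a,b')$ for some rational $b'$. By \eqref{eq-gms}, w.h.p.\ $i_n/n\in\cS_a^n$ and $i_n/n<b'$, so $i_n\le nt_n^-(a,b')$. By part (1), w.h.p.\ the interval between $nt_n^-(a,b')$ and its match lies in $nI$. Maximality of $i_n$ gives the reverse inequality.

In case (S) we have $t>a$, and $t-v(t)>r$ by Lemma \ref{lem-bm}(4). Choose a rational $a'\in(a\vee v(t),t)$. If points $t_k\in\cS_{a'}$ increased strictly to $t$, then $v(t_k)\to v(t)$ by Lemma \ref{lem-bm}(3). This would contradict minimality. So $t=t^+(a',b')$ for some rational $b'$. By \eqref{eq-gms}, w.h.p.\ $i_n/n\in\cS^n_{a'}$ and $i_n/n>b'$, so $i_n\ge nt_n^+(a',b')$. By part (1), w.h.p.\ $nt_n^+(a',b')$ satisfies the constraints in (S), which gives the reverse inequality.
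\end{proof}

\section{Matching the cone times at the lattice scale}\label{sec-surgery}

Theorem \ref{thm-as} and Proposition \ref{prop-stable} match the marked times to within $n^{2\alpha+o(1)}$ steps. To remove this error, we move the marked times of the word by changing the lengths of a few subwords with empty reduction, which we call \emph{null} words. Inserting or deleting a null word does not affect which of the other letters are matched with each other. Null subwords of the required size are plentiful because $2\mu\cdot2\alpha=2\beta<1$.

The required corrections depend on the word, so making them directly could distort its law. We hide them in a larger independent random shift, and apply that shift to the Brownian motion as well.

\subsection{Inserting a null word}

A \emph{random null word} of even length $L$ is a sample of $X_1\dots X_L$ conditioned on being null.

\begin{lem}\label{lem-insert}
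Fix $\theta>0$, and let $y\to\infty$ and $w\ge y^{2\mu+\theta}$. Independently of $X$, choose $L$ uniformly from the even integers in $[y,2y]$, and choose a position uniformly from $w$ given consecutive positions. Insert a random null word of length $L$ into $X$ at that position, moving the letters on one prescribed side to make room. Then the total variation distance between the law of the resulting word and that of $X$ tends to $0$.
\end{lem}

\begin{proof}
The new law has density $f$, where $f$ is the average of $\one\{X|_I\text{ is null}\}/q_{|I|}$ over the $\asymp wy$ intervals $I$ which the inserted word can occupy. Disjoint intervals give independent terms. So by (E),
\[
\operatorname{Var}f\le(wy)^{-2}y^{2+4\mu+o(1)}\sum_{I\cap I'\ne\emptyset}\PP(X|_I\text{ and }X|_{I'}\text{ are null}).
\]
If $I\subset I'$ have lengths $L$ and $L+l$, the probability is $q_Lq_l$. There are at most $w(l+1)$ such pairs. Since $2\mu>1$, we have $\sum_l(l+1)q_l<\infty$. So nested pairs contribute $\preceq w\sum_{L\ge y}q_L=wy^{-2\mu+o(1)}$.

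Otherwise $I\cap I'$ is a prefix of one null word and a suffix of the other. Its reduction has neither orders nor burgers, so it is null, and hence so are $I\setminus I'$ and $I'\setminus I$. If the three lengths are $l_1,l_2,l_3$, the probability is $q_{l_1}q_{l_2}q_{l_3}$. There are $O(w)$ such pairs, and some $l_i$ is at least $y/2$. These pairs also contribute at most $wy^{-2\mu+o(1)}$. Thus $\operatorname{Var}f\le y^{2\mu+o(1)}/w\to0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm-main}}

Fix $T,\zeta>0$, a small $\ep>0$, and finitely many rational pairs $a<b$. For large $n$ we construct a coupling in which, with probability at least $1-2\zeta$,
\[
\sup_{[-T,T]}|Z^n-Z|\le n^{\alpha-1/2+3\ep}
\]
and all marked times of these pairs are within $1/n$ of their counterparts. This suffices for the existence statement. Indeed, let $T$ and the set of pairs increase, and $\zeta$ and $\ep$ decrease, slowly with $n$. Sample the words $X^n$ conditionally on one copy of $Z$, and apply parts (1) and (3) of Proposition \ref{prop-stable}.

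We work in unscaled time, with $B=\sqrt n\,Z(\cdot/n)$ and with all marked times multiplied by $n$. It is enough that the two marginal laws be correct up to $o(1)$ in total variation, since a maximal coupling then corrects them. Put
\[
y_0=n^{2\alpha+\ep},\qquad y_1=n^{2\alpha+2\ep},\qquad y=n^{2\alpha+3\ep},\qquad w=n^{1-\ep}.
\]
For small $\ep$, Lemma \ref{lem-insert} applies to $y$ and $w$.

Choose finitely many nonzero points $x_{-m+1}<\dots<x_m$, not depending on $n$, with $x_0<0<x_1$. The points $nx_k$ cut $\RR$ into open cells $C_{-m},\dots,C_m$, where $nx_k$ separates $C_{k-1}$ from $C_k$. Marked times have no atoms. So we can choose the points such that, with probability at least $1-\zeta$, distinct marked times of $B$ lie in distinct cells and none lies in $C_0$. Call this event $\mathcal G$. In the operations below the origin stays fixed, and everything else is moved outward or inward to make room.

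\emph{Step 1: the first coupling.} Start from a copy $X^0$ of $X$. Near each $nx_k$, insert a random null word of length $L_k$ as in Lemma \ref{lem-insert}, working from the outside inward. The resulting word $X^1$ has the law of $X$ up to $o(1)$. Given $X^1$, sample $B$ from the conditional law in the coupling of Theorem \ref{thm-as}.

By Proposition \ref{prop-stable}, w.h.p.\ each marked time $t$ of $B$ has a single counterpart $i$ in $X^1$, and $|i-t|\le y_0$. If this holds and $\mathcal G$ occurs, put $e_k=i-t$ for the cell $C_k$ containing $t$. In all other cases put $e_k=0$. Thus $|e_k|\le y_0$ always.

\emph{Step 2: shifting the cells.} Let $\sigma_k$, $k\ne0$, be iid uniform on $[-y_1,y_1]$ and independent of everything so far. Let $\wt\sigma_k$ be the even integer nearest to $\sigma_k-e_k$, and put $\sigma_0=\wt\sigma_0=0$. For $t$ and $i$ as above,
\begin{equation}\label{eq-match}
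|(i+\wt\sigma_k)-(t+\sigma_k)|\le1 .
\end{equation}
Obtain $X^2$ from $X^1$ by replacing the $k$th inserted word with a fresh random null word of length $L_k+\wt\sigma_k-\wt\sigma_{k-1}$, for each $k$.

Obtain $B'$ from $B$ as follows. Write the piece of $B$ on $[nx_k,nx_k+w]$ as a linear function plus a bridge. Replace it with a piece of duration $w+\sigma_k-\sigma_{k-1}$ which has the same total increment, and whose bridge is the Brownian rescaling of the old one. Then for $i,t\in C_k$ at distance at least $3w$ from the ends of $C_k$,
\begin{equation}\label{eq-translate}
X^2_{i+\wt\sigma_k}=X^1_i,\qquad B'(t+\sigma_k)=B(t).
\end{equation}
The correspondence between the letters of $X^1$ and $X^2$ which come from $X^0$ preserves $\phi$, $\phi_*$ and the value of the walk.

\emph{Step 3: the marginal laws.} Given $\sigma$, the path $B'$ is Brownian, except that finitely many increments have covariance $w\Gamma$ rather than $(w+O(y_1))\Gamma$. So its law is correct up to $O(y_1/w)$.

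Condition on everything sampled in Step 1. The law of $\wt\sigma$ is then within $O(y_0/y_1)$ of the law it would have if all $e_k$ were zero. So, up to $o(1)$ in total variation, $\wt\sigma$ is independent of $X^0$, the insertion positions and the lengths $L_k$. For a fixed $\wt\sigma$, the new lengths are within $O(y_1/y)$ of being iid uniform on the even integers in $[y,2y]$. Hence $X^2$ has the law of $X^1$, and therefore that of $X$, up to $o(1)$.

\emph{Step 4: the paths.} By (A) and Gaussian tail bounds, w.h.p.\ both walks and both Brownian paths oscillate by at most $\sqrt y\,n^\ep$ on every interval of length $O(y)$ within distance $O(n)$ of the origin. All inserted words and all time shifts have size $O(y)$. Rescaling a bridge changes its values by at most $(y_1/w)\sqrt w\,n^\ep\le\sqrt y\,n^\ep$ w.h.p. So on any interval $[-T'n,T'n]$, w.h.p.\ all four paths are within $n^{\alpha+3\ep}$ of each other.

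\emph{Step 5: the marked times.} By \eqref{eq-match}, it remains to show that w.h.p.\ the marked times of $X^2$ and $B'$ are the translates, as in \eqref{eq-translate}, of those of $X^1$ and $B$. Apply Proposition \ref{prop-stable} to the pairs $(X^1,B)$, $(X^2,B)$ and $(X^2,B')$. It shows that corresponding marked times of the four objects differ by $o(n)$ w.h.p. Their distances to $an$, to $bn$ and to the ends of the cells, divided by $n$, are bounded below in probability.

Let $i$ be the last $\sF$-time of $X^1$ in $(an,bn]$ with match at most $an$. Its translate is then an $\sF$-time of $X^2$ in $(an,bn]$ with match at most $an$. So the corresponding time for $X^2$ is at least the translate of $i$. Exchanging the roles of the two words gives equality. The time $t_n^+$ is treated in the same way, and the other discrete times follow because $\phi$ and $\phi_*$ are preserved.

Now let $t\in C_k$ be a marked cone time of $B$, and fix a small $\theta>0$. By Lemma \ref{lem-bm}(3), the minimum of $n^{-1/2}(B_j-B_j(t))$ over $[s_j(t)+\theta n,\,t-\theta n]$ is positive, and its law does not depend on $n$. By Step 4, $B'-B=o(\sqrt n)$ on this interval. With probability close to $1$ when $\theta$ is small, the $2\theta n$-neighborhoods of $t$ and $s_j(t)$ lie well inside their cells, and there $B'$ is an exact translate of $B$.

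Hence w.h.p.\ $t+\sigma_k$ is a cone time of $B'$, and its times $s_1,s_2$ are the translates of $s_1(t),s_2(t)$. In particular they precede $an$. The same holds with $B$ and $B'$ exchanged. As in the discrete case, it follows that the marked times of $B'$ are the translates of those of $B$. So $(X^2,B')$ is the required coupling.

\emph{Optimality.} The exponent $\alpha$ cannot be lowered, by \eqref{eq-lower}. By Proposition \ref{prop-stable}(3), the selected time $t$ equals one of countably many variables with densities, so $t$ has a density. The fractional part of $nt$ is therefore asymptotically uniform. Since $i_n$ is an integer, every coupling satisfies $\limsup_n\PP(|i_n-nt|\le c)\le2c$, which is less than $1$ for $c<1/2$. \qed

\begin{thebibliography}{DHPW}

\bibitem[BD]{BD} N. Berestycki and W. Da Silva. The self-dual point of Fortuin--Kasteleyn planar maps is critical. arXiv:2512.05867.

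\bibitem[BGT]{BGT} N. H. Bingham, C. M. Goldie and J. L. Teugels. \emph{Regular Variation}. Cambridge University Press, 1987.

\bibitem[BLR]{BLR} N. Berestycki, B. Laslier and G. Ray. Critical exponents on Fortuin--Kasteleyn weighted planar maps. \emph{Comm. Math. Phys.} 355, 2017.

\bibitem[BLW]{BLW} I. Berkes, W. Liu and W. B. Wu. Koml\'os--Major--Tusn\'ady approximation under dependence. \emph{Ann. Probab.} 42, 2014.

\bibitem[DHPW]{DHPW} W. Da Silva, X. Hu, E. Powell and M. D. Wong. Scaling limits of critical FK-decorated random planar maps with $q=4$. arXiv:2511.21480.

\bibitem[DMS]{DMS} B. Duplantier, J. Miller and S. Sheffield. Liouville quantum gravity as a mating of trees. \emph{Ast\'erisque} 427, 2021.

\bibitem[DW]{DW} D. Denisov and V. Wachtel. Random walks in cones. \emph{Ann. Probab.} 43, 2015.

\bibitem[GHS]{GHS} E. Gwynne, N. Holden and X. Sun. A mating-of-trees approach for graph distances in random planar maps. \emph{Probab. Theory Related Fields} 177, 2020. arXiv:1711.00723.

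\bibitem[GMS]{GMS} E. Gwynne, C. Mao and X. Sun. Scaling limits for the critical Fortuin--Kasteleyn model on a random planar map I: cone times. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 55, 2019. arXiv:1502.00546.

\bibitem[GS2]{GS2} E. Gwynne and X. Sun. Scaling limits for the critical Fortuin--Kasteleyn model on a random planar map II: local estimates and empty reduced word exponent. \emph{Electron. J. Probab.} 22, 2017. arXiv:1505.03375.

\bibitem[GS3]{GS3} E. Gwynne and X. Sun. Scaling limits for the critical Fortuin--Kasteleyn model on a random planar map III: finite volume case. arXiv:1510.06346.

\bibitem[Jan]{Jan} S. Janson. \emph{Gaussian Hilbert Spaces}. Cambridge University Press, 1997.

\bibitem[KMT]{KMT} J. Koml\'os, P. Major and G. Tusn\'ady. An approximation of partial sums of independent RV's, and the sample DF. I, II. \emph{Z. Wahrsch. Verw. Gebiete} 32, 1975, and 34, 1976.

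\bibitem[Led]{Led} M. Ledoux. On optimal matching of Gaussian samples. \emph{Zap. Nauchn. Sem. POMI} 457, 2017.

\bibitem[OAI]{OAI} OpenAI. Canonical conformal limits of subcritical FK planar maps. Preprint, September 2026, \url{https://github.com/openai/math}.

\bibitem[Pey]{Pey} R. Peyre. Comparison between $W_2$ distance and $\dot H^{-1}$ norm, and localization of Wasserstein distance. \emph{ESAIM Control Optim. Calc. Var.} 24, 2018.

\bibitem[Sak]{Sak} A. I. Sakhanenko. Rate of convergence in the invariance principle for variables with exponential moments that are not identically distributed. \emph{Trudy Inst. Mat. (Novosibirsk)} 3, 1984.

\bibitem[She]{She} S. Sheffield. Quantum gravity and inventory accumulation. \emph{Ann. Probab.} 44, 2016.

\bibitem[Zai]{Zai} A. Yu. Zaitsev. Multidimensional version of the results of Koml\'os, Major and Tusn\'ady for vectors with finite exponential moments. \emph{ESAIM Probab. Stat.} 2, 1998.

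\end{thebibliography}

\end{document}
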